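\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\parskip \smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\dGHP}{d_{\mathrm{GHP}}}
\newcommand{\tod}{\overset{(d)}{\longrightarrow}}
\DeclareMathOperator{\LE}{LE}

\begin{document}

\title{A short proof of the GHP scaling limit of\\ uniform spanning trees in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
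We give a short proof of the theorem of Archer, Nachmias and Shalev that uniform spanning trees of high-dimensional transitive graphs, such as tori of dimension $d>4$, converge to the Brownian continuum random tree in the Gromov-Hausdorff-Prohorov topology. Like the original proof, it starts from the finite-dimensional convergence of Peres and Revelle. In place of volume and capacity estimates it uses a symmetry: the branches of two random vertices merge before reaching the subtree spanned by $k$ other random vertices with probability at most $1/k$.
\end{abstract}

\section{Introduction}

Let $\ZZ_L^d$ be the discrete torus of side length $L$ and dimension $d>4$, and sample its uniform spanning tree (UST). Peres and Revelle \cite{PR} showed that the rescaled tree distances between any fixed number of random vertices converge to those of Aldous' Brownian continuum random tree (CRT) \cite{A1,A3}. This does not exclude long branches that carry very few vertices. Archer, Nachmias and Shalev \cite{ANS} ruled out such branches and so obtained convergence in the Gromov-Hausdorff-Prohorov (GHP) topology. In this paper we give a much shorter proof of their theorem, in its full generality. For the torus it reads as follows.

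\begin{theorem}[{\cite[Theorem 1.1]{ANS}}]\label{thm:torus}
For each $d>4$ there is $\beta(d)>0$ with the following property. If $\T_L$ is the UST of $\ZZ_L^d$, with graph distance $d_{\T_L}$ and uniform probability measure $\mu_L$, then as $L\to\infty$,
\[
\Big(\T_L,\frac{d_{\T_L}}{\beta(d)L^{d/2}},\mu_L\Big)\tod(\T,d_\T,\mu)
\]
in the GHP topology, where $(\T,d_\T,\mu)$ is the CRT.
\end{theorem}

The proof in \cite{ANS} verifies the \emph{lower mass bound} of Athreya, L\"ohr and Winter \cite{ALW}, which asks that all macroscopic balls have macroscopic volume. Building on work of Michaeli, Nachmias and Shalev \cite{MNS}, it establishes superpolynomial tail bounds for the capacities of segments of loop-erased walks. It converts these into volume bounds by stochastic domination in auxiliary networks, and passes from one vertex to all vertices by a bootstrap.

We use none of these estimates. Our only inputs about the UST are the theorem of Peres and Revelle, which is also the starting point of \cite{ANS}, and Wilson's algorithm \cite{W}. We show directly that, on a graph with $n$ vertices, the whole tree lies close to the subtree $S_k$ spanned by $k$ random vertices. There are three steps.
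\begin{enumerate}
\item By exchangeability, the branches of two further random vertices merge before reaching $S_k$ with probability at most $1/k$.
\item If random walk needs time $t\le\sqrt n$ to hit $S_k$, then by a second moment bound these branches merge with probability at least of order $t^2/n$. So $S_k$ is typically hit within time of order $\sqrt{n/k}$, up to an additive mixing time.
\item Hitting times have exponential tails and bound the lengths of branches. Hence $S_{k^2}$ is close to $S_k$, and the errors are summable along $k,k^2,k^4,\dots$.
\end{enumerate}

The first step, and its use to bound hitting times, appear to be new. The other ingredients are not. The second moment bound is an argument of Lyons, Peres and Schramm \cite{LPS}. Cai \cite{Cai} recently applied their inequality to spanning forests with killing, in order to prove \emph{lower} bounds on the lengths of branches. Comparing a tree with a growing sequence of subtrees goes back to Aldous \cite{A1}, and was done through Wilson's algorithm in the plane by Schramm \cite{Sch} and by Barlow and Masson \cite{BM}. The final passage to GHP convergence is a form of Aldous' leaf-tightness criterion \cite{A3}; see \cite[Appendix B]{BBKK}. We include proofs of all the versions that we need.

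\subsection{Standard notation and definitions}

The {\bf uniform spanning tree} of a finite connected graph is chosen uniformly from its spanning trees. We write $d_T$ for the graph distance in a tree $T$.

An {\bf mm-space} is a compact metric space with a Borel probability measure, considered up to measure-preserving isometry. The {\bf GHP distance} $\dGHP$ between two mm-spaces is the infimum, over isometric embeddings of both into one metric space, of the larger of the Hausdorff distance between the images and the Prohorov distance between the image measures. It makes the set of mm-spaces a Polish space \cite[Section 6]{M}.

Let $e$ be a standard Brownian excursion. The {\bf CRT} $(\T,d_\T,\mu)$ is the quotient of $[0,1]$ by the pseudometric $2(e_s+e_t-2\min_{[s\wedge t,s\vee t]}e)$, with $\mu$ the image of Lebesgue measure. It is a compact real tree, and $\mu$ has full support because the quotient map is continuous and onto.

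\subsection{The general theorem}

All random walks in this paper are lazy: at each step they stay in place with probability $1/2$ and otherwise move to a uniform neighbor. Their transition probabilities are denoted $p_t(x,y)$. The {\bf uniform mixing time} $\tmix$ of a connected regular graph on $n$ vertices is the least $t$ such that $|np_t(x,y)-1|\le 1/2$ for all $x,y$. The following is the hypothesis of \cite{PR} and \cite{ANS}; the index $n$ may range over any infinite set of positive integers.

\begin{assumption}\label{assn}
The graph $G_n$ is connected, vertex transitive and has $n$ vertices. There are constants $\theta<\infty$ and $\alpha>0$ such that
\[
\sup_n\max_{x\in G_n}\sum_{t=0}^{\lfloor\sqrt n\rfloor}(t+1)p_t(x,x)\le\theta
\qquad\text{and}\qquad \tmix(G_n)=o(n^{1/2-\alpha}).
\]
\end{assumption}

It holds for tori of dimension $d>4$, hypercubes and transitive expanders \cite{PR}.

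\begin{theorem}[{\cite[Theorem 1.5]{ANS}}]\label{thm:general}
Under Assumption \ref{assn}, let $\T_n$ be the UST of $G_n$ and let $\mu_n$ be the uniform probability measure on its vertices. There are numbers $\beta_n$, bounded away from $0$ and $\infty$, such that in the GHP topology
\[
\Big(\T_n,\frac{d_{\T_n}}{\beta_n\sqrt n},\mu_n\Big)\tod(\T,d_\T,\mu).
\]
\end{theorem}

\subsection{Corollaries}

Convergence of the rescaled diameter, height and random walk follows from Theorem \ref{thm:general} as explained in \cite[Section 1.3]{ANS}. The lower mass bound plays no part in our argument, but we recover it at the end.

\begin{corollary}[{\cite[Theorem 3.2]{ANS}}]\label{cor:mass}
Under Assumption \ref{assn}, for all $c,\delta>0$ there is $\eps>0$ such that for every $n$, with probability at least $1-\delta$, all balls of radius $c\sqrt n$ in $\T_n$ have more than $\eps n$ vertices.
\end{corollary}

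\subsection{Organization}

Section \ref{sec:prelim} collects facts about Wilson's algorithm and hitting times. Section \ref{sec:main} contains the main estimate and derives it from a bound on the hitting time of $S_k$, which is proved in Section \ref{sec:hit}. In Section \ref{sec:ghp} we deduce the results stated above, and Section \ref{sec:end} comments on the hypotheses.

\section{Preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:hit}, unless stated otherwise, $G=(V,E)$ is any connected regular graph with $n\ge2$ vertices and $T$ is its UST. We use the following notation.
\begin{itemize}
\item $x_1,x_2,\dots$ are independent uniform vertices, independent of $T$.
\item $S_k$ is the smallest subtree of $T$ containing $x_1,\dots,x_k$, and $\F_k=\sigma(x_1,\dots,x_k,S_k)$. We identify $S_k$ with its vertex set when convenient.
\item For nonempty $W\subseteq V$, $\tau_W$ is the first time $t\ge0$ at which the walk is in $W$, and $H(W)=\max_{z}\E_z\tau_W$.
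\item $\|\cdot\|$ is the $\ell^2$ norm for counting measure on $V$, and logarithms are to base $2$.
\end{itemize}

\subsection{Loop-erased random walk and Wilson's algorithm}

The {\bf loop erasure} $\LE(X)$ of a finite walk $X$ is a simple path, built by following $X$ step by step. If $X$ steps to a vertex outside the current path, that vertex is appended. If it steps to a vertex of the current path, everything after that vertex is deleted.

{\bf Wilson's algorithm} takes a list containing all the vertices and starts from the tree consisting of the first one. From each later vertex in turn it runs an independent random walk until the current tree is hit, and adds the loop erasure to the tree. Whatever the list, the output is a UST \cite{W}.

Given a nonempty $W\subseteq V$, let $X$ and $Y$ be independent random walks, started from independent uniform vertices and stopped on hitting $W$. The {\bf merging probability} of $W$ is
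\[
q(W)=\pr\big(Y\text{ visits a vertex of }\LE(X)\setminus W\big).
\]
Running Wilson's algorithm with a list that begins with $x_1,\dots,x_k$ gives two facts.
\begin{itemize}
\item[(W1)] Given $\F_k$, for each $v\in V$ the distance $d_T(v,S_k)$ is stochastically dominated by $\tau_{S_k}$ for a fresh walk started at $v$.
\item[(W2)] Given $\F_k$, the paths in $T$ from $x_{k+1}$ and from $x_{k+2}$ to $S_k$ share a vertex outside $S_k$ with probability $q(S_k)$.
\end{itemize}

\subsection{Mixing times and hitting times}

Fix a nonempty $W\subseteq V$. By Markov's inequality, a walk from any vertex hits $W$ within $\lfloor 2H(W)\rfloor$ steps with probability at least $1/2$. The Markov property then gives
\begin{equation}\label{eq:tail}
\pr_z\big(\tau_W>2mH(W)\big)\le2^{-m}\qquad(z\in V,\ m=1,2,\dots).
\end{equation}
Define the {\bf Green function} of the walk killed on $W$, and its average over the starting point, by
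\[
g(z,w)=\sum_{t\ge0}\pr_z(X_t=w,\ t<\tau_W),\qquad f(w)=\frac1n\sum_{z}g(z,w).
\]
The {\bf bubble sum} of $G$ is $\B=\max_z\sum_{t=0}^{2\tmix}(t+1)p_t(z,z)$.

\begin{lemma}\label{lem:green}
We have
\[
H(W)\le\tmix+\tfrac32\sqrt n\,\|f\|\qquad\text{and}\qquad
\max_z\|g(z,\cdot)\|\le\sqrt\B+\tfrac32\|f\|.
\]
\end{lemma}

\begin{proof}
Put $g_0=\sum_{t<\tmix}p_t$. Ignoring the killing before time $\tmix$, and using $p_{\tmix}\le 3/(2n)$, we get
\[
g(z,w)\le g_0(z,w)+\sum_yp_{\tmix}(z,y)g(y,w)\le g_0(z,w)+\tfrac32f(w).
\]
Since $\E_z\tau_W=\sum_wg(z,w)$, summing over $w$ and applying Cauchy-Schwarz gives the first bound. The second follows from the triangle inequality, because $p_t$ is symmetric and so $\|g_0(z,\cdot)\|^2=\sum_{s,t<\tmix}p_{s+t}(z,z)\le\B$.
\end{proof}

\section{The distance to a spanned subtree}\label{sec:main}

We first state the result of Peres and Revelle. They describe the limit by the line-breaking construction, which agrees with the description below by \cite{A3}.

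\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{PR}}]\label{thm:PR}
Under Assumption \ref{assn} there are numbers $\beta_n$, bounded away from $0$ and $\infty$, such that for every fixed $m$ the following holds. If $x_1,\dots,x_m$ are independent uniform vertices of $G_n$, independent of its UST $\T_n$, then the matrix $\big(d_{\T_n}(x_i,x_j)/(\beta_n\sqrt n)\big)_{i,j\le m}$ converges in distribution to the matrix of distances between $m$ independent $\mu$-distributed points of the CRT. For the tori $\ZZ_L^d$ with $d>4$ one may take $\beta_n$ equal to a constant $\beta(d)$.
\end{theorem}

This theorem describes $S_k$ for fixed $k$, and will not be used until Section \ref{sec:ghp}. Our main estimate controls the rest of the tree.

\begin{theorem}\label{thm:close}
There is an absolute constant $C$ such that for every connected regular graph on $n$ vertices and every integer $2\le k\le n$,
\[
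\pr\Big(\max_{v\in V}d_T(v,S_k)>C\big(\sqrt{\B n}\,k^{-1/3}\log k+\tmix\log n\big)\Big)\le Ck^{-1/3}.
\]
\end{theorem}

We deduce it from the following bound, whose proof is given in Section \ref{sec:hit}.

\begin{theorem}\label{thm:hit}
For every $k\ge1$ and $s\in(0,1]$,
\[
\pr\big(H(S_k)>\tmix+2s\sqrt{\B n}\big)\le\frac{100}{ks^2}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:close} given Theorem \ref{thm:hit}]
For $k\ge2$, let $S_k^+=S_{k^2}$ if $k^2<n$, and $S_k^+=T$ otherwise. We claim that
\begin{equation}\label{eq:step}
\pr\Big(\max_{v\in S_k^+}d_T(v,S_k)>8\big(\tmix+2k^{-1/3}\sqrt{\B n}\big)\log k\Big)\le101k^{-1/3}.
\end{equation}
Take $m=\lceil3\log k\rceil\le4\log k$. By (W1) and \eqref{eq:tail}, every fixed vertex $v$ satisfies
\[
\pr\big(d_T(v,S_k)>2mH(S_k)\mid\F_k\big)\le k^{-3}.
\]
The same holds for $v=x_i$ with $i>k$, by independence. If $k^2<n$, the maximum in \eqref{eq:step} is attained at one of $x_1,\dots,x_{k^2}$. Otherwise it is a maximum over the $n\le k^2$ vertices of $G$. In both cases a union bound shows that it exceeds $2mH(S_k)$ with probability at most $1/k$. Theorem \ref{thm:hit} with $s=k^{-1/3}$ now gives \eqref{eq:step}.

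Next put $k_j=k^{2^j}$ and let $J\ge0$ be the first index with $k_J^2\ge n$, so that $k_J\le n$. Then $S_{k_j}^+=S_{k_{j+1}}$ for $j<J$, and $S_{k_J}^+=T$. Apply \eqref{eq:step} to $k_0,\dots,k_J$ and use the triangle inequality. Outside an event of probability at most $101\sum_jk_j^{-1/3}$,
\[
\max_{v\in V}d_T(v,S_k)\le8\tmix\sum_{j=0}^J\log k_j+16\sqrt{\B n}\sum_{j=0}^Jk_j^{-1/3}\log k_j.
\]
The first sum on the right is at most $2\log k_J\le2\log n$. Since $\log k_j=2^j\log k$ and $k_j^{-1/3}\le2^{-(2^j-1)/3}k^{-1/3}$, the other two sums are at most an absolute constant times their first terms.
\end{proof}

\section{Proof of Theorem \ref{thm:hit}}\label{sec:hit}

We bound the merging probability of $S_k$ from above by symmetry, and from below by the second moment method.

\subsection{Two lemmas}

The upper bound uses only that $T$ is a tree and that the $x_i$ are exchangeable.

\begin{lemma}\label{lem:cherry}
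For every $k\ge1$ we have $\E\,q(S_k)\le1/k$.
\end{lemma}

\begin{proof}
Root $T$ at $x_1$. For $v\in V$, let $D(v)$ be the set of $i\in\{2,\dots,k+2\}$ such that $v$ lies on the path from $x_i$ to the root. If $D(v)$ and $D(w)$ intersect, then one of $v,w$ is an ancestor of the other, so one of these sets contains the other.

Call a two-element set a {\bf cherry} if it equals $D(v)$ for some $v$. Distinct cherries are disjoint, so there are at most $(k+1)/2$ of them. By exchangeability, all $\binom{k+1}{2}$ two-element subsets of $\{2,\dots,k+2\}$ are equally likely to be cherries. Each is therefore a cherry with probability at most $1/k$.

If the paths from $x_{k+1}$ and $x_{k+2}$ to $S_k$ share a vertex $v\notin S_k$, then $D(v)=\{k+1,k+2\}$. The lemma follows from (W2).
\end{proof}

The proof of the lower bound is that of Lyons, Peres and Schramm \cite[Sections 4 and 5]{LPS}, applied to walks with uniform starting points.

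\begin{lemma}\label{lem:merge}
Let $\emptyset\ne W\subsetneq V$, and let $g$ and $f$ be as in Section \ref{sec:prelim}. Then
\[
q(W)\ge\frac{\|f\|^2}{16\max_z\|g(z,\cdot)\|^2}.
\]
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the stopped walks in the definition of $q(W)$, and let $N$ be the number of pairs of times $(s,t)$ with $X_s=Y_t\notin W$. Write $\ell(z)$ for the number of visits of $X$ to $z$ before time $\tau_W$. Then $\E\ell(z)=f(z)$. Splitting according to the order of the two visits, the Markov property gives
\[
\E[\ell(z)\ell(w)]\le f(z)g(z,w)+f(w)g(w,z).
\]
As $Y$ is an independent copy of $X$, we have $\E N=\|f\|^2$ and
\begin{equation}\label{eq:second}
\E N^2=\sum_{z,w}\big(\E[\ell(z)\ell(w)]\big)^2\le4\sum_{z,w}f(z)^2g(z,w)^2\le4\|f\|^2\max_z\|g(z,\cdot)\|^2.
\end{equation}

For a pair $(s,t)$ counted by $N$, let $(\eta_0,\eta_1,\dots)$ be the loop erasure of $(X_0,\dots,X_s)$. This path avoids $W$ and ends at $X_s=Y_t$. Let $a$ be the least index such that $X$ visits $\eta_a$ at some time $\ge s$, and let $b$ be the least index such that $Y$ visits $\eta_b$ at some time $\ge t$. Call the pair {\bf good} if $b\le a$. Given $X$ up to time $s$ and $Y$ up to time $t$, the two continuations are independent and identically distributed. So the pair is good with conditional probability at least $1/2$, and the number $N'$ of good pairs satisfies $\E N'\ge\|f\|^2/2$.

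After time $s$ the walk $X$ never visits $\eta_0,\dots,\eta_{a-1}$, so none of $\eta_0,\dots,\eta_a$ is erased later. For a good pair, $\eta_b$ is therefore a vertex of $\LE(X)\setminus W$ visited by $Y$. Since $N'\le N$, Cauchy-Schwarz gives
\[
q(W)\ge\pr(N'>0)\ge\frac{(\E N')^2}{\E N^2}\ge\frac{\|f\|^4}{4\,\E N^2},
\]
and we conclude by \eqref{eq:second}.
\end{proof}

\subsection{Combining the bounds}

\begin{proof}[Proof of Theorem \ref{thm:hit}]
Let $W$ be any set with $H(W)>\tmix+2s\sqrt{\B n}$. Then $W\neq V$, and $\|f\|>s\sqrt\B$ by the first bound of Lemma \ref{lem:green}. By Lemma \ref{lem:merge} and the second bound of Lemma \ref{lem:green},
\[
q(W)\ge\frac1{16}\bigg(\frac{\|f\|}{\sqrt\B+\frac32\|f\|}\bigg)^2\ge\frac1{16}\bigg(\frac{s}{1+\frac32s}\bigg)^2\ge\frac{s^2}{100}.
\]
Markov's inequality and Lemma \ref{lem:cherry} give $\pr\big(q(S_k)\ge s^2/100\big)\le100/(ks^2)$.
\end{proof}

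\section{A criterion for GHP convergence}\label{sec:ghp}

What remains is routine. Given a random mm-space $\M=(M,d,\nu)$, let $x_1,x_2,\dots$ be conditionally independent points of law $\nu$. Define their {\bf covering radius} by
\[
r_m(\M)=\sup_{y\in M}\min_{i\le m}d(y,x_i).
\]
If $\nu$ has full support, then $r_m(\M)\to0$ almost surely, by compactness.

\subsection{Approximation by finite samples}

The next lemma is the leaf-tightness criterion; compare \cite[Proposition B.1]{BBKK}.

\begin{lemma}\label{lem:criterion}
Let $\M_n$ and $\M$ be random mm-spaces, where the measure of $\M$ almost surely has full support. Suppose that
\begin{itemize}
\item[\rm(i)] for every $m$, the distance matrix of $x_1,\dots,x_m$ in $\M_n$ converges in distribution to that in $\M$;
\item[\rm(ii)] for every $\eps>0$, $\lim_{m\to\infty}\limsup_{n\to\infty}\pr(r_m(\M_n)>\eps)=0$.
\end{itemize}
Then $\M_n\tod\M$ in the GHP topology.
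\end{lemma}

\begin{proof}
Let $\M^N$ be the subspace $\{x_1,\dots,x_N\}$ with the empirical measure $\nu^N=\frac1N\sum_{i\le N}\delta_{x_i}$, and define $\M_n^N$ likewise. If the distance matrices of two samples $(x_i)$ and $(x_i')$ differ entrywise by at most $\delta>0$, then the corresponding spaces are at GHP distance at most $\delta$. Indeed, they can be glued by declaring the distance from $x$ to $x'$ to be $\min_i\{d(x,x_i)+\delta+d'(x_i',x')\}$. Hence (i) implies that $\M_n^N\tod\M^N$ for every $N$.

Fix $m\le N$ and condition on $\M$ and $x_1,\dots,x_m$. If $r_m(\M)\le\eps$, assigning each point to a nearest $x_i$ partitions $M$ into Borel sets $A_1,\dots,A_m$ of diameter at most $2\eps$. Put $\Delta=\sum_{i\le m}|\nu(A_i)-\nu^N(A_i)|$. The Hausdorff distance between $M$ and the sample is at most $\eps$, and the Prohorov distance between $\nu$ and $\nu^N$ is at most $\max\{2\eps,\Delta\}$. Each $\nu^N(A_i)$ has conditional mean within $m/N$ of $\nu(A_i)$ and conditional variance at most $1/N$. So Markov's inequality for $\Delta$ gives
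\[
\pr\big(\dGHP(\M,\M^N)>2\eps\big)\le\pr\big(r_m(\M)>\eps\big)+\frac{m}{2\eps}\Big(\frac mN+\frac1{\sqrt N}\Big).
\]
The same bound holds for each $\M_n$. Letting $N\to\infty$ and then $m\to\infty$, we see that $\M^N\to\M$ in probability and, by (ii), that
\[
\lim_{N\to\infty}\limsup_{n\to\infty}\pr\big(\dGHP(\M_n,\M_n^N)>2\eps\big)=0.
\]
The standard approximation theorem for weak convergence \cite[Theorem 3.2]{Bil} completes the proof.
\end{proof}

\subsection{GHP convergence and the lower mass bound}

\begin{proof}[Proof of Theorems \ref{thm:torus} and \ref{thm:general}]
Take $\beta_n$ from Theorem \ref{thm:PR}, with $\beta_n=\beta(d)$ in the case of the torus. Let $d_n=d_{\T_n}/(\beta_n\sqrt n)$ and $\M_n=(\T_n,d_n,\mu_n)$, and let $\M$ be the CRT. Condition (i) of Lemma \ref{lem:criterion} is Theorem \ref{thm:PR}, so we only need to check (ii).

By Assumption \ref{assn}, $\tmix\log n=o(\sqrt n)$, and $\B\le\theta$ for large $n$. As $\inf_n\beta_n>0$, Theorem \ref{thm:close} shows that for every $\eps>0$,
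\begin{equation}\label{eq:tight}
\lim_{k\to\infty}\limsup_{n\to\infty}\pr\Big(\max_vd_n(v,S_k)>\eps\Big)=0.
\end{equation}

It remains to cover $S_k$ by small balls around sample points. Consider points $x_1,\dots,x_m$ of a real tree, with distance matrix $D$, and let $k\le m$. If $y$ is the point a fraction $s$ of the way from $x_1$ to $x_a$, then
\[
d(y,x_i)=\max\{D_{1i}-sD_{1a},\ D_{ai}-(1-s)D_{1a}\},
\]
as one sees by projecting $x_i$ onto the segment from $x_1$ to $x_a$. Hence the largest distance from a point of the subtree spanned by $x_1,\dots,x_k$ to the set $\{x_1,\dots,x_m\}$ is
\[
R_{k,m}(D)=\max_{a\le k}\,\max_{s\in[0,1]}\,\min_{i\le m}\,\max\{D_{1i}-sD_{1a},\ D_{ai}-(1-s)D_{1a}\},
\]
which is a continuous function of $D$.

Let $D^n$ and $D^\infty$ be the distance matrices of $m$ sample points in $\M_n$ and in $\M$. Viewing the edges of $\T_n$ as line segments, we obtain
\[
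r_m(\M_n)\le\max_vd_n(v,S_k)+R_{k,m}(D^n).
\]
Theorem \ref{thm:PR} gives $R_{k,m}(D^n)\tod R_{k,m}(D^\infty)$, and $R_{k,m}(D^\infty)\le r_m(\M)$. Therefore
\[
\limsup_{n\to\infty}\pr\big(r_m(\M_n)>2\eps\big)\le\limsup_{n\to\infty}\pr\Big(\max_vd_n(v,S_k)>\eps\Big)+\pr\big(r_m(\M)\ge\eps\big).
\]
The last term vanishes as $m\to\infty$. Letting $k\to\infty$ afterwards and using \eqref{eq:tight} proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mass}]
By (ii) and $\sup_n\beta_n<\infty$, there are $m$ and $n_0$ such that for $n\ge n_0$, with probability at least $1-\delta/2$, every ball of radius $c\sqrt n$ in $\T_n$ contains one of $x_1,\dots,x_m$. Let $\eps=\min\{1/(2m),1/n_0\}$. Given $\T_n$, a ball with at most $\eps n$ vertices is missed by all of $x_1,\dots,x_m$ with probability at least $1/2$. So for $n\ge n_0$ such a ball exists with probability at most $\delta$. For $n<n_0$ there is none, since $\eps n<1$.
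\end{proof}

\section{Comments and open questions}\label{sec:end}

Transitivity and the polynomial margin $n^{-\alpha}$ in Assumption \ref{assn} are needed only in order to quote Theorem \ref{thm:PR}. Our proof shows that for any sequence of connected regular graphs with bounded $\B$ and $\tmix=o(\sqrt n/\log n)$, convergence to the CRT in the sense of Theorem \ref{thm:PR} implies GHP convergence. That transitivity is inessential to the lower mass bound was already remarked in \cite[Section 7]{ANS}.

We do not settle the case of the four-dimensional torus, which is posed as a problem in \cite[Section 7]{ANS}. There Schweinsberg \cite{S} proved finite-dimensional convergence at the scale $\sqrt n(\log n)^{1/6}$. Theorem \ref{thm:hit} still applies, with $\B$ of order $\log n$ and $\tmix$ of order $\sqrt n$, but Theorem \ref{thm:close} is too weak for two reasons. It bounds the length of a branch by the duration of the walk that generates it, and it contains the term $\tmix\log n$. It would be interesting to know whether Lemma \ref{lem:cherry}, combined with sharp estimates for four-dimensional loop-erased walk, is enough to treat this case.

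\end{document}
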